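\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}_{2,\infty}^{\delta}(R)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\title{Minimax and adaptive tests of homogeneity for a Poisson process:\\ the full range of Besov and weak Besov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether a Poisson process on $[0,1]$ is homogeneous, against intensities lying in a Besov body and a weak Besov body. We determine the minimax separation rate in $\mathbb{L}^2$ norm, up to constants, for all values of the two smoothness parameters. This settles the range left open by Fromont, Laurent and Reynaud-Bouret. The intensities need not be bounded: a bound on any $\mathbb{L}^q$ norm, $1\le q\le\infty$, is enough. For unbounded intensities the rate has infinitely many regimes, in which the optimal tests count $k$-tuples of close points. We then build a single test for all these classes and show that its loss with respect to the minimax rate is the smallest possible. Depending on the regime, this loss is governed by a root of $\ln\ln L$ or by $\ln\ln\ln L$, or is absent.
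\end{abstract}

\section{Introduction}

When a Poisson process models the occurrences of a motif along a DNA sequence, or the arrival of calls or failures, a departure from homogeneity often consists of a few high and narrow peaks. One would like to know how small such a departure can be and still be detected, without assuming a bound on the height of the peaks.

We observe a Poisson process $N$ on $[0,1]$ with intensity $s\in\mathbb{L}^2([0,1])$ with respect to $L\,dx$, and denote its law by $\PP_s$. We test $(H_0)$ ``$s\in\cS_0$'', where $\cS_0$ is the set of constant functions. With $d$ the $\mathbb{L}^2$ distance, the uniform separation rate of a test $\Phi$ over a class $\cS_1$, and the minimax separation rate in the sense of Baraud \cite{Baraud}, are
\[
\rho(\Phi,\cS_1,\beta)=\inf\Big\{\rho>0:\ \sup_{s\in\cS_1,\ d(s,\cS_0)>\rho}\PP_s(\Phi=0)\le\beta\Big\},\qquad
\underline\rho(\cS_1,\alpha,\beta)=\inf_{\Phi}\rho(\Phi,\cS_1,\beta).
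\]
The last infimum is over all tests of level $\alpha$.

Ingster and Kutoyants \cite{IK} found the rate $L^{-2\delta/(1+4\delta)}$ for Sobolev and Besov balls of smoothness $\delta$. The work closest to ours is that of Fromont, Laurent and Reynaud-Bouret \cite{FLR}. They consider bounded intensities in a Besov body of index $\delta$ and a weak Besov body of index $\gamma$. Their upper and lower bounds match when $\delta\ge\gamma/(1+2\gamma)$, except for a power of $\ln\ln L$ when $\delta\geq\gamma/2$. They do not match when $\delta<\gamma/(1+2\gamma)$. Upper bounds of the same type were later obtained for the two-sample problem \cite{FLR2} and for a model of Poissonian interactions \cite{ST}, again for bounded functions.

We first determine the minimax rate for every $(\delta,\gamma)$, under a bound on $\|s\|_q$ for any $q\in[1,\infty]$ (Theorem \ref{thm:minimax}). For $q=\infty$, the gap in \cite{FLR} is closed by an elementary embedding. For $q<\infty$, the range $\delta<\gamma/(1+2\gamma)$ contains rates which, to our knowledge, are new, and it calls for other tests and other priors. We then construct one test which uses none of the parameters of the class (Theorem \ref{thm:upper}), and we prove that its loss cannot be reduced (Theorem \ref{thm:adapt}). All these results concern rates; we do not seek sharp constants.

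Several of our tools come from earlier work. The lower bounds use Ingster's method of mixtures and truncated second moments \cite{IS}, and the averaging over resolution levels of Spokoiny \cite{Spok} and Ingster \cite{Ing}. The first of our two priors is a variant of the one in \cite{FLR}. Our test includes versions of the two procedures of \cite{FLR} and of the higher criticism of Donoho and Jin \cite{DJ}; for the latter with conditional binomial tests, see \cite{DK}. Pairs of colliding points are classical in uniformity testing \cite{Pan}, and collisions of higher order are used to estimate R\'enyi entropies \cite{AOST}. Sparse alternatives for a single vector of counts are studied in \cite{AW,BM}. A triple logarithm at the boundary between a sparse and a dense regime was found by Liu, Gao and Samworth \cite{LGS} in change-point detection.

Section \ref{sec:minimax} gives the minimax rates. The test is defined in Section \ref{sec:test}, and its separation rates and their optimality are the subject of Section \ref{sec:rates}. Section \ref{sec:proofs} contains the proofs.

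\section{Minimax separation rates over Besov bodies}\label{sec:minimax}

Let $\cD_j$ be the partition of $[0,1]$ into $2^j$ dyadic intervals. For $I\in\cD_j$, with halves $I^-$ and $I^+$, set $\psi_I=\1_{I^-}-\1_{I^+}$. The Haar coefficients of $s$ and its energy at level $j$ are
\[
\theta_I=2^{j/2}\int s\,\psi_I,\qquad E_j=\sum_{I\in\cD_j}\theta_I^2,\qquad\text{so that}\quad d^2(s,\cS_0)=\sum_{j\ge0}E_j .
\]
The formulas are simplest in terms of
\[
a=\frac1{2\gamma},\qquad b=\frac1{2\delta}.
\]
The Besov and weak Besov bodies of \cite{FLR} are the sets of nonnegative $s\in\mathbb{L}^2([0,1])$ defined by
\[
\cB:\ \ \forall j,\ E_j\le R^22^{-j/b};\qquad\quad
W_\gamma(R'):\ \ \forall t>0,\ \sum_I\theta_I^2\1_{\theta_I^2\le t}\le R'^2t^{1/(1+a)}.
\]
For fixed $R,R',R''>0$ and $q\in[1,\infty]$, we consider
\[
\cF_q(a,b)=\cB\cap W_\gamma(R')\cap\{s:\|s\|_q\le R''\}.
\]
The class in \cite{FLR} is $\cF_\infty(a,b)$. The case $q=1$ only bounds the mean of $s$. Some such bound is needed, since adding a large constant to $s$ hides any given perturbation.

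Put $q^*=\infty$ for $q\le2$, $q^*=q/(q-2)$ for $2<q<\infty$, and $q^*=1$ for $q=\infty$. Let $b_q=\min(b,a+q^*)$, and call $(a,b)$ \emph{reduced} if $b=b_q$. For integers $k\ge2$, define
\[
A_k=1+a+\frac{b-2a}{k},\qquad B_k=\frac{1+a+b}{2}-\frac ak,\qquad
\omega=\omega(a,b)=\inf_{k\ge2}\max(A_k,B_k).
\]
We have $A_k-B_k=(b-a)/k-(b-a-1)/2$ and $2B_k-A_k=b(1-1/k)$. Hence, when $b>1+a$,
\begin{equation}\label{eq:K}
A_k\ge B_k\iff k\le K:=\Big\lfloor\frac{2(b-a)}{b-a-1}\Big\rfloor,\qquad\text{and }K\ge2 .
\end{equation}
Since $A_k$ is monotone in $k$ and $B_k$ is increasing,
\begin{equation}\label{eq:omega}
\omega=\begin{cases}
A_2=1+b/2&\text{if }b\le2a,\\
1+a&\text{if }2a\le b\le1+a,\\
\min(A_K,B_{K+1})&\text{if }b\ge2a\text{ and }b>1+a.
\end{cases}
\end{equation}
Note that $\omega\ge B_2>b/2$. Letting $k\to\infty$ shows that $\omega<b$ when $b>1+a$. Finally, let
\[
v_L(a,b)=\begin{cases}(\ln L/L)^{1/\omega}&\text{if }2a<b\le1+a,\\ L^{-1/\omega}&\text{otherwise.}\end{cases}
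\]
The logarithm is present exactly when the infimum defining $\omega$ is not attained.

Throughout, $\alpha,\beta>0$ are fixed and $\alpha+\beta<1$. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants for large $L$.

\begin{Th}\label{thm:minimax}
For all $a,b>0$, $q\in[1,\infty]$ and $R,R',R''>0$,
\[
\underline\rho\big(\cF_q(a,b),\alpha,\beta\big)^2\asymp v_L(a,b_q).
\]
\end{Th}

\noindent\emph{Comments.}
\begin{enumerate}
\item For bounded intensities ($q=\infty$), the theorem reads
\[
\underline\rho\asymp\begin{cases}
(\ln L/L)^{\gamma/(1+2\gamma)}&\text{if }\gamma>\max(2\delta,1/2),\\
L^{-2\delta/(1+4\delta)}&\text{if }\delta\ge\max\big(\gamma/2,\gamma/(1+2\gamma)\big),\\
L^{-2\gamma/(1+6\gamma)}&\text{if }\delta<\gamma/(1+2\gamma)\text{ and }\gamma\le1/2 .
\end{cases}
\]
The first two lower bounds of \cite[Theorem 1]{FLR} are thus sharp on their whole ranges. In the third case, the arXiv version of that paper states the lower bound $L^{-1/2}$, and its proof gives $L^{-1/4}$. The true rate is polynomially larger for every $\gamma<1/2$.

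\item When $\delta\ge\gamma/(1+2\gamma)$, that is $b\le1+a$, the rate does not depend on $q$. Below this curve, boundedness can change the exponent. For $\gamma=1$ and $\delta=1/8$, the rate is $(\ln L/L)^{1/3}$ if $q=\infty$ and $L^{-6/31}$ if $q\le2$.

\item The exponents have the following interpretation. At squared distance $v$ from $\cS_0$, the class allows $D=v^{-a}$ peaks of width $1/M=v^{b}$. Each peak carries on average $\mu$ points, where $v=DM\mu^2/L^2$. The peaks create about $D\mu^k$ $k$-tuples of points in a common interval of length $1/M$, while the background creates about $g=M(L/M)^k$. The excess is visible when it is larger than both $\sqrt g$ and $1$. These two conditions are $Lv^{A_k}\ge1$ and $Lv^{B_k}\ge1$.
\end{enumerate}

The result carries over to the density model, a question left aside in \cite{FLR}.

\begin{Cor}\label{cor:density}
Let $R''>1$. Suppose that we observe an $n$-sample with density $f\in\cF_q(a,b)$ and test ``$f=1$'', randomized tests being allowed. Then the squared minimax separation rate is of order $v_n(a,b_q)$.
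\end{Cor}

\section{A test of homogeneity}\label{sec:test}

Let $N_I$ be the number of points in $I$, and put $S_I=N_{I^-}-N_{I^+}$ and $n=N_{[0,1]}$. Under $(H_0)$, given the counts at level $j$, the variables $S_I$, $I\in\cD_j$, are independent sums of $N_I$ Rademacher variables. Let $\pi_\tau(m)$ be the probability that the square of a sum of $m$ Rademacher variables exceeds $2\tau m$. By Hoeffding's inequality, $\pi_\tau(m)\le2e^{-\tau}$. With sums over $I\in\cD_j$, define
\begin{gather*}
Q_j=\sum(S_I^2-N_I),\qquad V_j=2\sum N_I(N_I-1),\qquad
H_{j,\tau}=\sum\big(\1_{S_I^2>2\tau N_I}-\pi_\tau(N_I)\big),\\
F_{j,k}=\sum\binom{N_I}{k},\qquad U_{j,k}=\sum\binom{N_I}{k}^2,\qquad f_{j,k}=\binom nk2^{-j(k-1)}.
\end{gather*}
Thus $F_{j,k}$ counts the $k$-fold collisions at level $j$, and $f_{j,k}$ is its mean under $(H_0)$ given $n$.

Let $L\ge1$ and $\bar J=\lfloor2\log_2L\rfloor$. The test depends on a real number $J_\star\in[0,2\log_2L]$, the resolution level that it favours. Set $j_k=\frac{k}{k-1}\log_2L$, $w(t)=2\ln(2+|t|)$, and
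\begin{gather*}
y=\ln(20L^2/\alpha),\qquad z=\ln\big(5y(\bar J+1)/\alpha\big),\qquad x_j=\ln(10/\alpha)+w(j-J_\star),\\
x_{j,k}=\ln(10/\alpha)+k+\min\big(w(j-J_\star),w(j-j_k)\big).
\end{gather*}
The test $\Phi_{J_\star}$ rejects $(H_0)$ if one of the following events occurs, for some integers $0\le j\le\bar J$, $k\ge2$ and $2\le\tau\le y$:
\begin{enumerate}
\item[(T1)] $S_I^2>2yN_I$ for some $I\in\cD_j$;
\item[(T2)] $Q_j>2\sqrt{x_jV_j}+2x_j\max_{I\in\cD_j}N_I$;
\item[(T3)] $H_{j,\tau}>2\sqrt{2^je^{-\tau}z}+z$;
\item[(T4)] $2^j\ge n$ and $F_{j,k}>f_{j,k}+2^{k+2}\alpha^{-1/2}(1+f_{j,k})$;
\item[(T5)] $F_{j+1,k}-2^{1-k}F_{j,k}>\sqrt{x_{j,k}U_{j,k}/2}$.
\end{enumerate}

\begin{Prop}\label{prop:level}
The test $\Phi_{J_\star}$ has level $\alpha$.
\end{Prop}

Rules (T1) and (T2) play the parts of the thresholding and model selection procedures of \cite{FLR}. Rule (T3) is needed only for adaptation on the line $\delta=\gamma/2$. Rules (T4) and (T5) serve at levels so fine that most intervals are empty.

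\section{Uniform separation rates}\label{sec:rates}

From now on $L$ is large, and we write $\ell=\ln\ln L$ and $\lambda_j=L2^{-j}$. The letters $C$ and $c$ denote positive constants which do not depend on $L$ and may change from line to line.

\subsection{The error of second kind}

The next result describes the intensities that the test fails to detect. It requires no bound on $\|s\|_\infty$.

\begin{Prop}\label{prop:undetected}
Assume that $\|s\|_2\le A$ and $\PP_s(\Phi_{J_\star}=0)>\beta$. Put $C_0=\max(1,2A/\beta)$. The following bounds hold for $0\le j\le\bar J$, with constants depending only on $\alpha,\beta,A$, and also on $k$ in (d).
\begin{enumerate}
\item[(a)] For all $I\in\cD_j$, $\theta_I^2\le C\big(\ln L/L+2^j\ln^2L/L^2\big)$.
\item[(b)] $E_j\le C\big(\sqrt{2^jx_j}/L+x_j/L+2^jx_j\ln L/L^2\big)$.
\item[(c)] If $2^j\le L/\ln L$ and $\tau\in[2,y]$ is an integer, then
\[
\#\{I\in\cD_j:\theta_I^2>C_1\tau/L\}\le C\big(\sqrt{2^je^{-\tau}\ell}+\ell\big).
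\]
\item[(d)] If $2^j\ge C_0L$ and $k\ge2$, then
$\big(\sum_{I\in\cD_j}|\theta_I|^k\big)^{2/k}\le C\big(2^j/L^2+(2^jx_{j,k})^{1/k}/L\big)$.
\end{enumerate}
\end{Prop}

\subsection{Uniform separation rates over Besov bodies}

Consider the following zones of the $(a,b)$ plane:
\[
Z_0=\{b<2a\},\qquad Z_1=\{b=2a<2\},\qquad Z_k=\{b\ge2a,\ B_k<A_k<B_{k+1}\}\quad(k\ge2).
\]
On $Z_k$ with $k\ge2$ we have $A_{k+1}\le A_k<B_{k+1}$, so that $b>1+a$, $K=k$ and $\omega=A_k$. The zones are therefore disjoint. Define
\[
\bar v_L(a,b)=v_L(a,b)\,\Delta_L^{1/\omega},\qquad
\Delta_L=\begin{cases}
(\ln\ln L)^{1/2}&\text{on }Z_0,\\
\ln\ln\ln L&\text{on }Z_1,\\
(\ln\ln L)^{1/k}&\text{on }Z_k,\ k\ge2,\\
1&\text{elsewhere.}
\end{cases}
\]

\begin{Th}\label{thm:upper}
Let $a,b>0$, $q\in[1,\infty]$ and $R,R',R''>0$. For large $L$:
\begin{enumerate}
\item[(i)] if $J_\star=-b_q\log_2v_L(a,b_q)$, then $\rho(\Phi_{J_\star},\cF_q(a,b),\beta)^2\le Cv_L(a,b_q)$;
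\item[(ii)] if $J_\star=\log_2L$, then $\rho(\Phi_{J_\star},\cF_q(a,b),\beta)^2\le C\bar v_L(a,b_q)$.
\end{enumerate}
In (ii), the bound is uniform over any compact set of reduced parameters contained in one zone.
\end{Th}

\subsection{The price of adaptation}

The test in (ii) depends only on $\alpha$ and $L$, and it is minimax whenever $(a,b_q)$ lies outside the zones. Inside the zones, no test does better.

\begin{Th}\label{thm:adapt}
Let $\Gamma$ be a closed segment of reduced parameters, contained in one of the zones $Z_0,Z_1,Z_2,\dots$, along which $b/\omega$ is not constant. Then
\[
\inf_{\Phi}\ \sup_{(a,b)\in\Gamma}\ \frac{\rho(\Phi,\cF_q(a,b),\beta)^2}{\bar v_L(a,b)}\asymp1,
\]
where the infimum is over all tests of level $\alpha$.
\end{Th}

\noindent\emph{Comments.}
\begin{enumerate}
\item The critical resolution is $L^{b/\omega}$ up to logarithms, so the assumption on $\Gamma$ says that this resolution is unknown. Every reduced point of a zone is the endpoint of arbitrarily short segments satisfying it: move in the direction $(-1,-2)$.
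\item The $\ln\ln L$ factor in the upper bound of \cite{FLR} is necessary when $\delta>\gamma/2$. It is not necessary on the line $\delta=\gamma/2$ with $\gamma>1/2$, where the optimal adaptive rate is $(\ln\ln\ln L/L)^{\gamma/(1+2\gamma)}$.
\item No zone is empty: for $k\ge2$, $Z_k$ contains the part of the line $b=2a$ where $k<2a/(a-1)<k+1$. For $q\le2$, every root $(\ln\ln L)^{1/k}$ therefore occurs as an optimal loss.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Reduction of the parameters}

Since $b_q\le b$, we have $\cF_q(a,b_q)\subset\cF_q(a,b)$. By the next lemma, the reverse inclusion holds after enlarging $R$. We may therefore assume in all the proofs that $(a,b)$ is reduced.

\begin{Lemma}
If $q>2$, $s\in W_\gamma(R')$ and $\|s\|_q\le R''$, then $E_j\le C2^{-j/(a+q^*)}$ for all $j$.
\end{Lemma}

\begin{proof}
If $q=\infty$, then $\theta_I^2\le R''^22^{-j}$ for $I\in\cD_j$, and we take $t=R''^22^{-j}$ in the definition of $W_\gamma(R')$. If $q<\infty$, H\"older's inequality gives $|\theta_I|^q\le2^{j(1-q/2)}\int_Is^q$. Separating the coefficients with $\theta_I^2\le t$ from the others, we get
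\[
E_j\le R'^2t^{1/(1+a)}+R''^q(t2^j)^{1-q/2}.
\]
Take $t=2^{-j(1+a)/(a+q^*)}$ and use $(q^*-1)(q/2-1)=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:level}}

We show that each rule rejects with probability at most $\alpha/5$ under $(H_0)$. Except for (T4), we work conditionally on the counts at level $j$. We use that $\sum_{j\in\mathbb Z}e^{-w(j-t)}\le2$ for every real $t$.

(T1) There are at most $2L^2$ intervals, and each contributes at most $2e^{-y}$.

(T2) Intervals with $N_I\le1$ do not contribute to $Q_j$. Let $S$ be a sum of $m$ Rademacher variables, let $\xi$ be an independent standard Gaussian variable, and let $0<t<1/(2m)$. Then $\EE e^{tS^2}=\EE e^{\sqrt{2t}\xi S}\le\EE e^{tm\xi^2}$, so that
\[
\ln\EE e^{t(S^2-m)}\le\frac{t^2m^2}{1-2tm}.
\]
Moreover $\sum N_I^2\1_{N_I\ge2}\le V_j$. The Chernoff bound, as in \cite[Lemma 1]{LM}, shows that (T2) has probability at most $e^{-x_j}$ at level $j$. Finally $\sum_je^{-x_j}\le\alpha/5$.

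(T3) The terms of $H_{j,\tau}$ are independent, centred and at most $1$, with total variance at most $2^{j+1}e^{-\tau}$. By Bernstein's inequality, each of the at most $y(\bar J+1)$ pairs $(j,\tau)$ contributes at most $e^{-z}$.

(T4) Condition on $n$, and assume $k\le n\le2^j$. Then $F_{j,k}$ is a sum of indicators indexed by the $k$-subsets of $n$ independent uniform points. Two indicators are independent if the subsets share at most one point. Hence
\[
\Var(F_{j,k}\mid n)\le f_{j,k}\sum_{i=2}^k\binom ki(n2^{-j})^{k-i}\le2^kf_{j,k}.
\]
By Chebyshev's inequality, the pair $(j,k)$ contributes at most $\alpha2^{-k-4}\min(f_{j,k},1/f_{j,k})$. The sequence $(f_{j,k})_j$ is geometric with ratio at most $1/2$, so these minima sum over $j$ to at most $4$. The total is at most $\alpha/8$.

(T5) The statistic is the sum over $I\in\cD_j$ of
\begin{equation}\label{eq:Y}
Y_I=\binom{N_{I^-}}k+\binom{N_{I^+}}k-2^{1-k}\binom{N_I}k .
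\end{equation}
These variables are independent and centred, and $Y_I$ ranges in an interval of length $\binom{N_I}k$. By Hoeffding's inequality the pair $(j,k)$ contributes at most $e^{-x_{j,k}}$. The total is at most $0.4\,\alpha\sum_{k\ge2}e^{-k}<\alpha/5$. \qed

\subsection{Proof of Proposition \ref{prop:undetected}}

Each of the inequalities (T1)--(T5) fails with probability greater than $\beta$. We combine this with the following consequence of Chebyshev's inequality, valid for random variables $T,\Theta$ and a number $t$:
\begin{equation}\label{eq:cheb}
\PP(T\le\Theta)>\beta\ \text{ and }\ \PP(\Theta>t)\le\beta/2\quad\Longrightarrow\quad\EE T\le t+\sqrt{2\Var(T)/\beta}.
\end{equation}
For $I\in\cD_j$ put $m_I=\EE_sN_I=\Var(S_I)$ and $\mu_I=\EE_sS_I$. Then $|\mu_I|\le m_I$ and $\theta_I^2=2^j\mu_I^2/L^2$. Statistics attached to distinct intervals of $\cD_j$ are independent.

\medskip\noindent\emph{Proof of (a).}
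Apply \eqref{eq:cheb} to $T=\pm S_I$ and $\Theta=\sqrt{2yN_I}$, bounding $N_I$ by Markov's inequality. This gives $|\mu_I|\le C\sqrt{m_I\ln L}$. Since $m_{I^\pm}\le(m_I+|\mu_I|)/2$, it follows that
\[
\sqrt{m_{I^\pm}}\le2^{-1/2}\big(\sqrt{m_I}+C\sqrt{\ln L}\big).
\]
Iterating from $m_{[0,1]}\le AL$ yields
\begin{equation}\label{eq:local}
m_I\le C(\lambda_j+\ln L)\qquad(I\in\cD_j,\ j\le\bar J).
\end{equation}
Thus $\mu_I^2\le C(\lambda_j+\ln L)\ln L$, which is (a).

\medskip\noindent\emph{Proof of (b).}
Let $G_k=\sum_{I\in\cD_j}m_I^k$ and $X=\sum_{I\in\cD_j}\mu_I^2$. By the Cauchy--Schwarz inequality, $G_2\le A^2L^22^{-j}$. We have $\EE_sQ_j=X$, $\EE_sV_j=2G_2$, and
\[
\Var(Q_j)=\sum(2m_I^2+4\mu_I^2m_I)\le2G_2+4X\sqrt{G_2}.
\]
With probability at least $1-\beta/4$ we have $V_j\le8G_2/\beta$. With the same probability, $\max_IN_I\le C(\lambda_j+\ln L)$, by \eqref{eq:local}, the bound $\PP_s(N_I>t)\le e^{2m_I-t}$ and a union bound. So \eqref{eq:cheb} gives
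\[
X\le C\Big(\sqrt{x_jG_2}+x_j(\lambda_j+\ln L)+\big(X\sqrt{G_2}\big)^{1/2}\Big).
\]
The last term can be absorbed. Multiplying by $2^j/L^2$ gives (b).

\medskip\noindent\emph{Proof of (c).}
Let $h_I=\1_{S_I^2>2\tau N_I}-\pi_\tau(N_I)$. Given $N_I=m$, the variable $N_{I^-}$ is binomial with parameters $(m,p)$ for some $p$. The event $\{S_I^2>2\tau m\}$ is either empty or of the form $\{N_{I^-}\ge i\}\cup\{N_{I^-}\le m-i\}$ with $i>m/2$. The derivative of its probability with respect to $p$ is
\[
m\binom{m-1}{i-1}\big(p^{i-1}(1-p)^{m-i}-p^{m-i}(1-p)^{i-1}\big),
\]
so this probability is minimal at $p=1/2$. Hence $\EE_sh_I\ge0$.

Also $h_I^2\le h_I+2\pi_\tau(N_I)$, so $\Var(H_{j,\tau})\le\EE_sH_{j,\tau}+2^{j+2}e^{-\tau}$. As $z\le C\ell$, \eqref{eq:cheb} gives
\[
\sum_{I\in\cD_j}\EE_sh_I\le C\big(\sqrt{2^je^{-\tau}\ell}+\ell\big).
\]
Now let $2^j\le L/\ln L$, so that $m_I\le C\lambda_j$ by \eqref{eq:local}. If $\theta_I^2>C_1\tau/L$ and $C_1$ is large enough, then $|\mu_I|>\sqrt{8m_I}+4\sqrt{\tau m_I}$. With probability at least $3/4$ we have both $|S_I-\mu_I|\le\sqrt{8m_I}$ and $N_I\le8m_I$, and then $S_I^2>2\tau N_I$. For such an interval, $\EE_sh_I\ge3/4-2e^{-2}>1/4$. This proves (c).

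\medskip\noindent\emph{Proof of (d).}
If $\xi$ is a Poisson variable with mean $m$, then
\[
\EE\binom\xi k=\frac{m^k}{k!},\qquad\Var\binom\xi k\le C(m^k+m^{2k-1}),\qquad\EE\binom\xi k^2\le C(m^k+m^{2k}).
\]
So $\EE_sF_{j,k}=G_k/k!$ and $\Var(F_{j,k})\le C(G_k+G_k^{2-1/k})$. With probability at least $1-\beta/2$ we have $n\le C_0L\le2^j$. On this event (T4) is active, with a threshold at most $C(1+2^j\lambda_j^k)$. By \eqref{eq:cheb}, and since $2-1/k<2$,
\begin{equation}\label{eq:Gk}
G_k\le C(1+2^j\lambda_j^k)\qquad\text{for every }k\ge2,
\end{equation}
where $C$ depends on $k$.

Fix $k$ and put $g=2^j\lambda_j^k$. If $g\le1$, then $\sum|\mu_I|^k\le G_k\le C$. Suppose that $g>1$. As $\lambda_j\le1$, applying \eqref{eq:Gk} with $k$ and $2k$ gives $\EE_sU_{j,k}\le Cg$. The variables \eqref{eq:Y} satisfy $|Y_I|\le\binom{N_I}k$, so $\Var(\sum Y_I)\le Cg$. Moreover
\[
\EE_sY_I=\frac{(m_I+\mu_I)^k+(m_I-\mu_I)^k-2m_I^k}{2^kk!}\ge\frac{2m_I^{k-2}\mu_I^2}{2^kk!}\ge c|\mu_I|^k .
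\]
Applying \eqref{eq:cheb} to (T5) gives $\sum|\mu_I|^k\le C\sqrt{gx_{j,k}}$. In both cases,
\[
\Big(\sum|\mu_I|^k\Big)^{2/k}\le C\big(1+\lambda_j(2^jx_{j,k})^{1/k}\big),
\]
and (d) follows on multiplying by $2^j/L^2$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Let $v=v_L(a,b)$ in (i) and $v=\bar v_L(a,b)$ in (ii). Put
\[
D=v^{-a},\qquad M=v^{-b},\qquad J=\log_2M .
\]
Since $M=L^{b/\omega+o(1)}$ and $b<2\omega$, we have $J\le\bar J$. In (i), $J_\star=J$.

Let $s\in\cF_q(a,b)$ satisfy $\PP_s(\Phi_{J_\star}=0)>\beta$. We must show that $d^2(s,\cS_0)\le Cv$. Proposition \ref{prop:undetected} applies, because $\|s\|_2^2\le R''^2+R^2\sum_j2^{-j/b}$.

Let $t=v^{1+a}$, and let $\cA$ be the set of intervals $I$ of level at most $J$ with $\theta_I^2>t$. The Besov condition bounds the energy above level $J$ by $Cv$. The weak Besov condition bounds the energy of the coefficients with $\theta_I^2\le t$ by $Cv$. It also gives
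\[
|\cA|\le\sum_{i\ge0}(2^it)^{-1}R'^2(2^{i+1}t)^{1/(1+a)}\le CD .
\]
It remains to prove that $\Sigma:=\sum_{I\in\cA}\theta_I^2\le Cv$.

We extend the definitions of $x_j$ and $x_{j,k}$ to real $j$. For fixed $k$, they are at most $C\ell$ on $[0,\bar J]$. Since $w$ is subadditive, $x_j\le x_J+w(J-j)$, and the same holds for $x_{j,k}$. Therefore
\begin{equation}\label{eq:geom}
\sum_{j\le J}(2^jx_{j,k})^{1/k}\le C(Mx_{J,k})^{1/k}.
\end{equation}
In the same way, (b) shows that for any real $J'$ with $L^c\le2^{J'}\le L^{2-c}$,
\begin{equation}\label{eq:chi}
\sum_{j\le J'}E_j\le C\sqrt{2^{J'}x_{J'}}/L ,
\end{equation}
the last two terms of (b) being negligible.

\medskip\noindent{\bf Case 1.} \emph{$b<2a$, or $b=2a=2$, or $b=2a$ in (i).}
Here $\omega=1+b/2$, and \eqref{eq:chi} gives $\Sigma\le Cv\sqrt{x_J}/(Lv^\omega)$. If $b<2a$ in (ii), then $Lv^\omega=\sqrt\ell$ and $x_J\le C\ell$. In the other situations, $Lv^\omega=1$ and $J=J_\star$, so that $x_J\le C$.

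\medskip\noindent{\bf Case 2.} \emph{$2a<b\le1+a$.}
Here $t=\ln L/L$ and $M\le L/\ln L$. By (a), $\Sigma\le CDt=Cv$.

\medskip\noindent{\bf Case 3.} \emph{$b=2a<2$ in (ii).}
Here $t=\ln\ell/L$ and $M=D^2\le L^{1-c}$. Let $\tau_0=\lceil\ln\ell\rceil$. By (a), we may take $C_1$ in (c) so large that $\theta_I^2\le C_1\lfloor y\rfloor/L$ on $\cA$. The elements of $\cA$ with $\theta_I^2\le C_1\tau_0/L$ contribute at most $CDt=Cv$. By (c), the others contribute at most
\[
C\sum_{j\le J}\ \sum_{\tau_0\le\tau\le y}\frac{\tau+1}{L}\big(\sqrt{2^je^{-\tau}\ell}+\ell\big)
\le C\,\frac{\tau_0\sqrt M+\ell\ln^3L}{L}\le CDt=Cv .
\]

\medskip\noindent{\bf Case 4.} \emph{$b\ge2a$ and $b>1+a$.}
By \eqref{eq:chi} and (a), the levels with $2^j<C_0L$ contribute to $\Sigma$ at most
\[
C\ln^2L\,\min\big(L^{-1/2},D/L\big)\le Cv\ln^2L\,\min\big(L^{1/\omega-1/2},L^{(1+a)/\omega-1}\big).
\]
This is $o(v)$ because $\omega>\min(2,1+a)$. Indeed, $\omega>1+a$ if $b>2a$, and $\omega=1+a>2$ if $b=2a$.

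At each of the other levels we use H\"older's inequality, $|\cA|\le CD$ and (d). By \eqref{eq:geom}, for any fixed $k\ge2$ these levels contribute at most
\begin{equation}\label{eq:fine}
CD^{1-2/k}\Big(\frac M{L^2}+\frac{(Mx_{J,k})^{1/k}}L\Big)
=Cv\Big(\frac1{(Lv^{B_k})^2}+\frac{x_{J,k}^{1/k}}{Lv^{A_k}}\Big).
\end{equation}
If $B_{K+1}\le A_K$, take $k=K+1$. Then $\omega=B_k>A_k$, so the first term in the last bracket is $1$ and the second tends to $0$.

If $A_K<B_{K+1}$, take $k=K$. Then $\omega=A_K\ge B_K$, and the first term is at most $1$. The second term is bounded in each of the three possible situations.
\begin{itemize}
\item In (i), $J=J_\star$, so $x_{J,K}\le C$.
\item In (ii) with $A_K>B_K$, we are in $Z_K$, so $Lv^{A_K}=\ell^{1/K}$, while $x_{J,K}\le C\ell$.
\item In (ii) with $A_K=B_K$, we have $\omega=2B_K-A_K=b(1-1/K)$. Hence $J=j_K$ and $x_{J,K}\le C$.
\end{itemize}

This proves (i) and (ii). On a compact subset of one zone, a single case and a single value of $k$ are used. All the strict inequalities between exponents then hold uniformly, and so does the bound. \qed

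\subsection{Construction of the priors}

Fix a constant intensity $s_0>0$, with law $\PP_0$. For a prior $\nu$, write $\PP_\nu=\int\PP_s\,d\nu(s)$ and $\cL=d\PP_\nu/d\PP_0$. Let $\cG_j$ be the $\sigma$-field generated by the counts at level $j$. If $\nu$ is carried by functions that are constant on the intervals of $\cD_j$, then $\cL$ is $\cG_j$-measurable. For any event $G$, the Cauchy--Schwarz inequality applied to $\cL\1_G-1$ gives
\begin{equation}\label{eq:tv}
\EE_0|\cL-1|\le\PP_\nu(G^c)+\big(\EE_0[\cL^2\1_G]-1+2\PP_\nu(G^c)\big)^{1/2}.
\end{equation}
Let $r=\lfloor(\ln L)^{1/3}\rfloor$. We treat two settings together. In the \emph{minimax setting}, $(a,b)$ is reduced and $v=v_L(a,b)$. In the \emph{adaptive setting}, $(a,b)$ is reduced and lies in a zone, and $v=\bar v_L(a,b)$. In both, $J$ is now the integer such that $v^{-b}\le M:=2^J<2v^{-b}$.

\begin{Prop}\label{prop:prior}
Let $\eta\in(0,1)$. There is $\eps>0$ such that, for large $L$, one can find a prior $\nu$ on nonnegative functions constant on the intervals of $\cD_{J+1}$, and an event $G\in\cG_{J+1}$, with the following properties.
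\begin{enumerate}
\item[(i)] With $\nu$-probability at least $1-\eta$,
\[
s\in\cB\cap W_\gamma(R'),\qquad\|s/s_0-1\|_q\le\eta,\qquad d^2(s,\cS_0)\ge s_0^2\eps v/4 .
\]
\item[(ii)] $\PP_\nu(G^c)\le\eta$. Moreover $\ln\EE_0[\cL^2\1_G]$ is at most $\eta$ in the minimax setting, and at most $\eta\ell$ in the adaptive setting.
\item[(iii)] In the adaptive setting, $\EE_0\big|\EE_0[\cL\mid\cG_{J+1-r}]-1\big|\le\eta$.
\end{enumerate}
In the adaptive setting, this holds uniformly over a compact subset of a zone, provided that on this subset either $b\le1+a$, or $b>1+a$ and $K$ is constant.
\end{Prop}

The proof uses the following lemma.

\begin{Lemma}\label{lem:cell}
Let $K\ge2$, $\lambda,p\in(0,1]$ and $0<\mu\le\lambda/p$. Let $\Pi$ be a Poisson variable with mean $p$. Let $(P_i)$ be the Poisson law with mean $\lambda$, and $(P'_i)$ the mixed Poisson law with random mean $\lambda+\mu(\Pi-p)$. Then, with $C$ depending only on $K$,
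\[
\sum_{i>K}P'_i\le C(\lambda^{K+1}+p\mu^{K+1}),\qquad
\sum_{i\le K}\frac{P_i'^2}{P_i}\le1+\lambda^{K+1}+Cp^2\sum_{i=2}^K\Big(\frac{\mu^2}\lambda\Big)^i .
\]
\end{Lemma}

\begin{proof}
The variable $X=\mu(\Pi-p)$ is centred, and $\EE|X|^u\le C(u)p\mu^u$ for every $u\ge1$. The first bound follows from $\sum_{i>K}P'_i\le\EE(\lambda+X)^{K+1}$.

The function $\varphi_i(u)=e^{-u}u^i/i!$ satisfies $|\varphi_i''(u)|\le Cu^{(i-2)_+}$ for $u\ge0$. By Taylor's formula,
\[
|P'_i-P_i|=|\EE\varphi_i(\lambda+X)-\varphi_i(\lambda)|\le Cp\mu^2\big(\lambda^{(i-2)_+}+\mu^{(i-2)_+}\big).
\]
Since $P_i\ge c\lambda^i$ for $i\le K$, and $\lambda\le1$, we get
\[
\sum_{i\le K}\frac{(P'_i-P_i)^2}{P_i}\le Cp^2\sum_{i=2}^K\Big(\frac{\mu^2}{\lambda}\Big)^i .
\]
It remains to note that $\sum_{i\le K}(2P'_i-P_i)\le1+\sum_{i>K}P_i\le1+\lambda^{K+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prior}]
Set
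\[
D=\min(v^{-a},M),\qquad p=D/M,\qquad h^2=\eps v/p,
\]
and note that $D\to\infty$. Let $\kappa=2a/(1+a)<2$. The condition $\sum_I|\theta_I|^\kappa\le R'^2$ implies the weak Besov condition. We shall also use that
\begin{equation}\label{eq:weak}
D(h^2/M)^{\kappa/2}=\eps^{\kappa/2}(Dv^a)^{1/(1+a)}\le\eps^{\kappa/2}.
\end{equation}
Below, $C$ does not depend on $\eps\in(0,1)$.

\medskip\noindent{\bf First prior: $b\le1+a$.}
Let $(\xi_I)_{I\in\cD_J}$ be independent, equal to $1$ or $-1$ with probability $p/2$ each, and to $0$ otherwise. Let $\nu$ be the law of
\[
s=s_0\Big(1+h\sum_{I\in\cD_J}\xi_I\psi_I\Big).
\]
We have $h^2\le2\eps\max(v,v^{1+a-b})\le2\eps$. So $s\ge0$ and $\|s/s_0-1\|_\infty\le\eta$ if $\eps$ is small. With probability tending to $1$, the number of nonzero $\xi_I$ lies in $[D/2,2D]$. Each of them gives one coefficient, with $\theta_I^2=s_0^2h^2/M$. Then $d^2(s,\cS_0)=E_J$ lies between $s_0^2\eps v/2$ and $2s_0^2\eps v\le C\eps2^{-J/b}$. Together with \eqref{eq:weak}, this proves (i) for small $\eps$.

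The law of the counts at level $J$ does not depend on $\xi$, so the expectation in (iii) is zero.

For (ii), let $G$ be the whole space. For two intensities $s,s'$, the product of their likelihood ratios has mean $\exp\big(L\int(s-s_0)(s'-s_0)/s_0\big)$ under $\PP_0$. With $u=\eps s_0Lv/D$, this gives
\[
\EE_0\cL^2=\big(1+p^2(\cosh u-1)\big)^M\le e^{\chi},\qquad\chi=\frac{D^2}M(\cosh u-1).
\]
Suppose that $b<2a$. Then $u\le C\eps(Lv^\omega)\sqrt M/D$, and $\sqrt M/D$ tends to $0$ polynomially in $L$. Hence $\chi\le C\eps^2(Lv^\omega)^2$. This is $C\eps^2$ in the minimax setting and $C\eps^2\ell$ in the adaptive one.

Suppose that $b\ge2a$. Then $D^2/M\le v^{b-2a}$ and $u=\eps s_0Lv^{1+a}$. If $b=2a$, we get $\chi\le\cosh(\eps s_0)-1$ in the minimax setting, and $\chi\le\ell^{\eps s_0}$ in the adaptive one. If $b>2a$, we get $\chi\le v^{b-2a}L^{\eps s_0}$, which tends to $0$ for small $\eps$. This proves (ii).

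\medskip\noindent{\bf Second prior: $b>1+a$.}
Now $q<\infty$ and $D=v^{-a}$, and $p\asymp v^{b-a}$ and $\lambda_J$ tend to $0$ polynomially in $L$, since $\omega<b$. Let $\Pi$ be an auxiliary Poisson process on $[0,1]$ with constant rate $D$, and let $\nu$ be the law of
\[
s=s_0\Big(1+h\sum_{I\in\cD_J}\big(\Pi(I)-p\big)\1_I\Big).
\]
This function is nonnegative, because $hp=\sqrt{\eps vp}\le1$.

\emph{Proof of (i).} The coefficients of level $j\ge J$ vanish. For $I\in\cD_j$ with $j<J$, we have $\theta_I=s_0h2^{j/2}M^{-1}\zeta_I$, where $\zeta_I=\Pi(I^-)-\Pi(I^+)$. As $\zeta_I$ is an integer, $\EE|\zeta_I|^\kappa\le\EE\zeta_I^2=D2^{-j}$. Using \eqref{eq:weak}, we obtain
\[
\EE\sum_{j<J}2^{j/b}E_j=s_0^2\eps v\sum_{j<J}\frac{2^{j(1+1/b)}}M\le C\eps,\qquad
\EE\sum_I|\theta_I|^\kappa\le CD(h^2/M)^{\kappa/2}\le C\eps^{\kappa/2}.
\]
Let $\bar q=\max(q,2)$. Since $(a,b)$ is reduced, $(b-a)(\bar q-2)\le\bar q$, and so
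\[
\EE\|s/s_0-1\|_{\bar q}^{\bar q}\le Ch^{\bar q}p\le C\eps\,v^{(\bar q-(b-a)(\bar q-2))/2}\le C\eps .
\]
For small $\eps$, Markov's inequality gives the first two properties in (i) with probability at least $1-\eta/2$. Finally, $\bar p=\Pi([0,1])/M$ lies in $[p/2,2p]$ with probability tending to $1$. In that case $\Pi(I)^2\ge\Pi(I)$ gives
\[
d^2(s,\cS_0)\ge s_0^2h^2\bar p(1-\bar p)\ge s_0^2\eps v/4 .
\]

\emph{Proof of (ii) and (iii).} Put $\mu=s_0hL/M$. The prior keeps its form at coarser levels: under $\PP_\nu$, for every $j\le J$, the counts at level $j$ are independent and mixed Poisson, with random means
\[
s_0\lambda_j+\mu\big(\Pi(I)-D2^{-j}\big).
\]
For $J-r\le j\le J$ we have $s_0\lambda_j\le1$ and $D2^{-j}\le1$, because $2^r=L^{o(1)}$. So Lemma \ref{lem:cell} applies, with $K$ given by \eqref{eq:K}. Let $\cL^{(j)}=\EE_0[\cL\mid\cG_j]$, which is the likelihood ratio of the counts at level $j$. Let $G^{(j)}=\{\max_{I\in\cD_j}N_I\le K\}$. Then
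\begin{equation}\label{eq:trunc}
\PP_\nu\big((G^{(j)})^c\big)\le C\sigma_j,\qquad
\ln\EE_0\big[(\cL^{(j)})^2\1_{G^{(j)}}\big]\le C(\sigma_j+\chi_j),
\end{equation}
where
\[
\sigma_j=2^j\lambda_j^{K+1}+D\mu^{K+1},\qquad\chi_j=D^22^{-j}\sum_{i=2}^K(\mu^2/\lambda_j)^i .
\]
We take $G=G^{(J)}$, and note that $\cL=\cL^{(J)}$. From $\mu^2\le C\eps L^2v^{1+a+b}$ and $\mu^2/\lambda_J\le C\eps Lv^{1+a}$, we get
\[
\sigma_J\le\big(Lv^{2B_{K+1}-A_{K+1}}\big)^{K+1}+C\eps\big(Lv^{B_{K+1}}\big)^{K+1},\qquad
\chi_J\le C\eps^2\sum_{i=2}^K\big(Lv^{A_i}\big)^i .
\]
By \eqref{eq:K} and the definition of $\omega$,
\[
A_i\ge\omega\quad(2\le i\le K),\qquad2B_{K+1}-A_{K+1}>B_{K+1}\ge\omega .
\]
In the minimax setting $v=L^{-1/\omega}$, so $\sigma_J+\chi_J\le C\eps+o(1)$, and (ii) follows.

In the adaptive setting we are in $Z_0$ or in $Z_K$. In both zones $B_{K+1}>\omega$, so $\sigma_J\le L^{-c}$. In $Z_K$ we have $Lv^{A_i}\le\ell^{1/K}$ for $i\le K$. In $Z_0$ we have $Lv^{A_2}=\ell^{1/2}$, and $A_i>\omega$ for $i>2$. Thus $\chi_J\le C\eps^2\ell$, and (ii) follows again. For $j=J+1-r$,
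\[
\sigma_j\le2^{rK}\sigma_J\to0,\qquad\chi_j\le2^{1-r}\chi_J\to0 .
\]
Then (iii) follows from \eqref{eq:trunc} and from \eqref{eq:tv} applied to $\cL^{(j)}$.

For both priors, the strict inequalities between exponents hold uniformly on the compact sets described in the statement. This gives the last assertion.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:minimax}, Theorem \ref{thm:adapt} and Corollary \ref{cor:density}}

The upper bounds in the two theorems are given by Theorem \ref{thm:upper}. For the lower bounds we take $s_0=R''/2$. The intensities described in Proposition \ref{prop:prior}(i) then belong to $\cF_q(a,b)$.

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Any test $\Phi$ of level $\alpha$ satisfies $\PP_\nu(\Phi=0)\ge1-\alpha-\EE_0|\cL-1|$. By \eqref{eq:tv} and Proposition \ref{prop:prior}, some $s\in\cF_q(a,b)$ with $d^2(s,\cS_0)\ge s_0^2\eps v_L/4$ satisfies
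\[
\PP_s(\Phi=0)\ge1-\alpha-2\eta-(e^\eta-1+2\eta)^{1/2}.
\]
The right-hand side exceeds $\beta$ when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
On a zone $\omega$ is affine, so $b/\omega$ is strictly monotone along $\Gamma$. After shortening $\Gamma$, we may assume that Proposition \ref{prop:prior} holds uniformly on it. The quantity
\[
-b\log_2\bar v_L(a,b)=(b/\omega)\log_2(L/\Delta_L)
\]
runs over an interval of length at least $c\ln L$ as $(a,b)$ runs over $\Gamma$. We can therefore choose $r$ points of $\Gamma$ at which it takes integer values $J_i=J_0+ir$, $1\le i\le r$. Let $\nu_i$, $\cL_i$ and $G_i$ be given by Proposition \ref{prop:prior} at these points, with $\eta<1/3$.

Write $\mathcal H_i=\cG_{J_i+1}$ for $0\le i\le r$. Then
\[
\cL_i-1=\big(\cL_i\1_{G_i}-\EE_0[\cL_i\1_{G_i}\mid\mathcal H_{i-1}]\big)
+\big(\cL_i\1_{G_i^c}-\EE_0[\cL_i\1_{G_i^c}\mid\mathcal H_{i-1}]\big)
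+\big(\EE_0[\cL_i\mid\mathcal H_{i-1}]-1\big).
\]
The first terms are martingale differences under $\PP_0$. They are orthogonal, and their second moments are at most $e^{\eta\ell}=(\ln L)^\eta$. The second and third terms have $\mathbb{L}^1$ norms at most $2\eta$ and $\eta$. Hence
\[
\EE_0\Big|\frac1r\sum_{i=1}^r\cL_i-1\Big|\le\Big(\frac{(\ln L)^\eta}r\Big)^{1/2}+3\eta=3\eta+o(1).
\]
For any test $\Phi$ of level $\alpha$, there is thus an $i$ with $\PP_{\nu_i}(\Phi=0)\ge1-\alpha-3\eta-o(1)$. At the corresponding point of $\Gamma$, some $s\in\cF_q(a,b)$ with $d^2(s,\cS_0)\ge s_0^2\eps\bar v_L(a,b)/4$ satisfies
\[
\PP_s(\Phi=0)\ge1-\alpha-4\eta-o(1).
\]
This exceeds $\beta$ for small $\eta$ and large $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
For the upper bound, draw a Poisson variable $n'$ with mean $L=n/2$. If $n'\le n$, apply the test of Theorem \ref{thm:upper}(i) to the first $n'$ observations; otherwise accept. The level is at most $\alpha$, and the error of second kind increases by at most $\PP(n'>n)=o(1)$. It suffices to use that theorem with $\beta/2$.

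For the lower bound, let $\Phi$ be a level $\alpha$ test for the density model, and take $L=4n$. Apply $\Phi$ to $n$ points of the process drawn at random without replacement, and accept if there are fewer than $n$ points. This is a level $\alpha$ test of homogeneity. Fix $\beta'\in(\beta,1-\alpha)$, and repeat the proof of Theorem \ref{thm:minimax} with $s_0=1$ and radii $R/2$, $R'/2$. It provides an intensity $s$ in the two corresponding bodies, with $\|s-1\|_q\le\eta$ and $d^2(s,\cS_0)\ge cv_L$, which is accepted with probability at least $\beta'$.

For small $\eta$, the density $f=s/\int s$ belongs to $\cF_q(a,b)$ and satisfies $\|f-1\|_2^2\ge cv_n$. Under $\PP_s$ there are at least $n$ points with probability tending to $1$, and the selected points then form an $n$-sample from $f$. So $\Phi$ accepts under $f$ with probability at least $\beta'-o(1)>\beta$.
\end{proof}

\end{document}
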